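\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\def\mc{\mathbb{C}}
\def\mz{\mathbb{Z}}
\def\ca{\mathcal{A}}
\def\ct{\mathcal{T}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\Iter{\mathtt{Iter}}
\def\tB{\widetilde B}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Fast iteration of rational maps and poly-time computability of Julia sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that the $s$-th iterate of an arbitrary rational map can be evaluated in time polynomial in $\log s$ and in the working precision, on any disk which is iterated univalently and does not collapse below that precision. Consequently, the complement of the attracting basins of every rational map can be drawn in polynomial time up to round-off. It is poly-time in the usual sense under a weak quantitative form of backward stability. No hyperbolicity and no renormalizability are assumed.
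\end{abstract}
\maketitle

\section{Introduction.}
To decide whether a pixel of size $2^{-n}$ belongs to the picture of a Julia set, one follows its orbit until it is captured by an attracting cycle. Two things can make this slow. The orbit may be long, typically exponential in $n$. It may also be so sensitive that far more than $n$ digits of the map are needed to follow it.

The known lower bounds exploit the second difficulty. There are Siegel \cite{BBY}, real \cite{RY} and Cremer \cite{DY19} quadratic Julia sets of arbitrarily high complexity. In each case the picture changes visibly under a perturbation which the algorithm has no time to detect.

The known upper bounds are of two kinds. For hyperbolic maps \cite{Bra05,Ret}, maps with non-recurrent critical orbits \cite{Du} and Collet--Eckmann maps \cite{DY18}, long orbits do not occur. In two other cases they do occur, and are shortened by a device which is specific to the map. Braverman \cite{Bra06} used power series for the high iterates near a parabolic point. Dudko and Yampolsky \cite{DY14} used the Cvitanovi\'c--Feigenbaum equation to treat the Feigenbaum map.

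In this paper we show that the length of orbits is never an obstacle by itself. There is a way to skip along orbits which works for all rational maps, of all degrees. Thus the running time is bounded by a polynomial in the number of digits needed to follow the orbit.

The substitute for self-similarity is the following observation. Suppose that a disk is iterated univalently for $\tau$ steps, and that this cannot be continued. Then at some moment its image was close, in comparison with its own size, to one of $O(\log\tau)$ points which do not depend on the disk. These are the critical points, the poles, and the iterates of order $0,1,2,4,8,\dots$ of the singular values. It is therefore enough to tabulate long iterates on a polynomial number of disks around these points. The tables for time $2^{j+1}$ can be computed from the tables for time $2^j$.

Doubling the time with the help of stored results is an old idea; see \cite{Gos} and \cite{Bra06}. Programs for deep zooms into fractals commonly use series expansions along a reference orbit, as a heuristic. Our way of gaining room for the Koebe Theorem is related to the shrinking neighborhoods of Przytycki \cite{Prz}.

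\subsection{Preliminaries on computability}
We use the model of \cite{BY}. An algorithm is a Turing Machine with an oracle for the coefficients of the map, and reading $k$ binary digits from the oracle costs $k$ units of time. The algorithm may also use a fixed finite amount of information about the map.

\begin{Def}
A compact set $K\subset\mc$ is computable in time $t(n)$ if there is an algorithm with the following property. Given $n$ and $z\in 2^{-n-2}\mz[i]$ in a fixed bounded neighborhood of $K$, it stops in time $t(n)$, outputs $1$ if $\dist(z,K)\le 2^{-n-2}$, and outputs $0$ if $\dist(z,K)\ge 2^{-n-1}$. The set is poly-time if $t$ can be taken to be a polynomial.
\end{Def}

For subsets of the sphere one uses the spherical metric. A M\"obius change of coordinate with rational coefficients preserves poly-time computability.

\subsection{The modulus of stability}
Throughout the paper $f$ is a rational map of degree $d\ge2$, and $z_j=f^j(z)$. The letters $C$ and $c$ denote positive constants which may depend on $f$ and may change from line to line.

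Choose one or more attracting cycles of $f$. Let $B$ be the union of their basins and let $K=\hat\mc\setminus B$. We normalize $f$ so that $\infty\in B$. There are two main examples.
\begin{itemize}
\item If $f$ is a polynomial and the chosen cycle is $\infty$, then $K$ is the filled Julia set.
\item If all attracting cycles are chosen, and $f$ has no parabolic cycles and no rotation domains, then $K$ is the Julia set $J$. Cremer points are allowed.
\end{itemize}
Set $d_K(z)=\min\{1,\dist(z,K)\}$.

\begin{Def}
The modulus of stability is the function
\[\mu(n)=\sup\Big\{\log_2\frac1{d_K(z_k)}:\ d_K(z)\ge2^{-n},\ k\ge0\Big\}.\]
\end{Def}

The modulus is finite, since orbits converge uniformly on compact subsets of $B$. It measures how close to $K$ an orbit which started far from $K$ can return.

\subsection{The main results.}

\begin{mainthm}
Let $M(n)\ge\max\{n,\mu(n)\}$ be an integer function which is computable in time polynomial in $M(n)$. Then $K$ is computable in time polynomial in $M(n+C)$. In particular, if $\mu$ grows at most polynomially, then $K$ is poly-time.
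\end{mainthm}

This follows from a statement which has no hypothesis on $f$. It says that a round-off error of size $2^{-m}$ is the only thing which can prevent us from finding the distance to $K$.

\begin{Th}\label{ThRound}
There is an algorithm which, given a dyadic point $z$ and $m\in\mathbb N$, runs in time polynomial in $m$ and in the length of $z$, and does one of the following:
\begin{itemize}
\item[1)] outputs a number $D$ with $D/C\le d_K(z)\le CD$;
\item[2)] asserts, correctly, that $d_K(z_k)<2^{-m}$ for some $k\ge0$.
\end{itemize}
\end{Th}

The main tool does not involve attracting cycles at all. For $w\in\mc$ let $\varrho_s(w)$ be the radius of the largest disk centered at $w$ on which $f,\dots,f^s$ are finite and $f^s$ is injective. Thus $\varrho_0=\infty$, and $\varrho_s(w)=0$ if there is no such disk.

\begin{Def}
The orbit segment $(w,s)$ is $m$-regular if
\[\varrho_s(w)\,|Df^j(w)|\ge2^{-m}\ \text{ for }0\le j\le s,\qquad |w_j|\le 2^m\ \text{ for }0\le j<s.\]
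\end{Def}

\begin{Th}\label{ThFast}
For every rational map $f$ there is an algorithm which, given a dyadic point $w$ and integers $s,m,\Pi\ge1$, runs in time polynomial in $\log s$, $m$, $\Pi$ and the length of $w$. It either fails, or outputs $2^{-\Pi}$-approximations of $f^s(w)$ and $Df^s(w)$ together with a number $0<r\le\varrho_s(w)$. If $(w,s)$ is $m$-regular, then it does not fail, and $r\ge\varrho_s(w)/200$.
\end{Th}

To apply the Main Theorem one has to estimate $\mu$. We reduce this to two more familiar quantities. Fix a trapping neighborhood of the chosen cycles. Among the orbits starting at points with $d_K(z)\ge2^{-n}$, let $\nu(n)\ge2$ bound the time needed to enter this neighborhood, and let $2^{-\kappa(n)}\le1$ bound from below the distance to the critical points which lie in $K$. In both cases we take the best such bound.

\begin{Th}\label{ThMod}
One has $\kappa(n)\le\mu(n)$, $\nu(n)\le C4^{\mu(n)}$, and
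\[\mu(n)\le C\big(n+\log\nu(n)\cdot(\log\nu(n)+\kappa(n))\big).\]
Thus $\mu$ grows at most polynomially if and only if $\log\nu$ and $\kappa$ do.
\end{Th}

\begin{Co}\label{CoClasses}
Let $f$ be a rational map without indifferent cycles. Its Julia set is poly-time in each of the following cases.
\begin{itemize}
\item[a)] There are no Herman rings, and for some $a>0$ and all $y\in J$, $k\ge0$, $0<\delta<1$, each component of $f^{-k}(D(y,\delta))$ has diameter at most $C\exp(-(\log1/\delta)^a)$. Here the metric is spherical.
\item[b)] $\sum_k|Df^k(v)|^{-1}<\infty$ for every critical value $v\in J$.
\item[c)] $f$ is an at most finitely renormalizable polynomial, and $|Df^k(v)|\to\infty$ for every critical value $v\in J$.
\end{itemize}
\end{Co}

The corresponding result of \cite{DY18} requires exponential growth of $|Df^k(v)|$. The Feigenbaum polynomial also fits into this scheme. For the renormalization fixed point, the estimates of \cite[\S3]{DY14} say that $\log\nu(n)$ and $\kappa(n)$ are $O(n)$, and such bounds survive a quasiconformal conjugacy.

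\section{The structure of long orbits.}

\subsection{Forward and backward radii.}
Let $\Sigma\subset\mc$ be the set of poles and finite critical points of $f$; it is not empty. Let $S$ be the set of finite points among the critical values and $f(\infty)$. We call these the singular values.

The derivative $f'$ is a constant times a product of at most $4d$ factors $(z-a)^{\pm1}$ with $a\in\Sigma$. On the disk below its argument therefore stays within $\pi/8$ of its value at the center. Hence
\begin{equation}\label{EqInj}
f\text{ is finite and injective on }D\big(y,\dist(y,\Sigma)/16d\big).
\end{equation}

We use the Koebe Theorem in the following form. If $\varphi$ is univalent on $D(y,R)$, then its image contains $D(\varphi(y),R|\varphi'(y)|/4)$. Moreover, for $|w-y|\le xR$ with $x<1$,
\[|\varphi(w)-\varphi(y)|\le\frac{|w-y|\,|\varphi'(y)|}{(1-x)^2},\qquad
\frac{1-x}{(1+x)^3}\le\left|\frac{\varphi'(w)}{\varphi'(y)}\right|\le\frac{1+x}{(1-x)^3}.\]

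Consider a segment $(w,s)$ with $\varrho_s(w)>0$, and let $y=w_s$. For $0\le i\le s$ let $g_i$ be the inverse branch of $f^i$ which takes $y$ to $w_{s-i}$. Let $\beta_i=\beta_i(y)$ be the radius of the largest disk centered at $y$ to which $g_0,\dots,g_i$ extend holomorphically, with finite values. These branches are univalent there, and $\infty=\beta_0\ge\beta_1\ge\dots\ge\beta_s$. By the Koebe Theorem,
\begin{equation}\label{EqRadii}
\tfrac14\beta_s\le\varrho_s(w)|Df^s(w)|\le4\beta_s,\qquad
\varrho_s(w)|Df^j(w)|\le4\dist(w_j,\Sigma)\ \text{ for }j<s.
\end{equation}

\begin{Lm}\label{LmSing}
If $\beta_{i+1}<\beta_i$, then $g_i(\zeta)\in S$ for some $\zeta$ with $|\zeta-y|\le\beta_{i+1}$.
\end{Lm}
\begin{proof}
Otherwise $g_i$ omits $S$ on a disk of radius larger than $\beta_{i+1}$. On this disk it lifts under $f$ to a map with finite values, which extends $g_{i+1}$.
\end{proof}

\begin{Lm}\label{LmReg}
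Let $(w,s)$ be $m$-regular, $s\ge1$.
\begin{itemize}
\item[1)] Each subsegment $(w_i,i'-i)$, $0\le i\le i'\le s$, is $(m+2)$-regular.
\item[2)] If $|w'-w|\le\varrho_s(w)/2$, or if $w'=g_s(y')$ with $|y'-w_s|\le\beta_s/2$, then $(w',s)$ is $(m+C)$-regular.
\end{itemize}
\end{Lm}
\begin{proof}
For 1), note that $\varrho_{i'-i}(w_i)\ge\varrho_s(w)|Df^i(w)|/4$. In 2), the Koebe Theorem and \eqref{EqRadii} show that $\varrho_s(w')\ge c\varrho_s(w)$ and $|Df^j(w')|\ge c|Df^j(w)|$. They also give $|w'_j-w_j|\le C\dist(w_j,\Sigma)$ for $j<s$.
\end{proof}

\subsection{Landing near a singular orbit.}
From now on $A=200$. For an integer $L\ge2$ set $H=H_0L^2$, where $H_0$ is a sufficiently large constant depending on $d$. Given a disk $D(x,\rho)$, we say that $b$ is a \emph{landing time} at a point $a$ if
\begin{equation}\label{EqLand}
|x_b-a|\le\tfrac12H\rho\,|Df^b(x)|.
\end{equation}

\begin{Prop}\label{PropLand}
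Suppose that $0\le\tau<2^L$, $\varrho_\tau(x)\ge\rho$ and $\varrho_{\tau+1}(x)\le A\rho$. Let $g_i$ and $\beta_i$ refer to the segment $(x,\tau)$, and let $y=x_\tau$. Then either $\tau$ is a landing time at a point of $\Sigma$, or there are consecutive terms $t<t'$ of the sequence $0,1,2,4,8,\dots,\tau$ with the following properties.
\begin{itemize}
\item[1)] The radius $\beta=\beta_{t'}$ is finite, and $\beta_t\ge(1+1/L)\beta$.
\item[2)] Suppose that $i\in[t,t')$, $v\in S$ and $\zeta$ satisfy
\begin{equation}\label{EqPartner}
|\zeta-y|\le\Big(1+\frac1{2L}\Big)\beta,\qquad g_t(\zeta)=f^{i-t}(v).
\end{equation}
Then $b=\tau-(i-t)$ is a landing time at $f^t(v)$.
\item[3)] Such $i$, $v$, $\zeta$ exist.
\end{itemize}
\end{Prop}
\begin{proof}
Assume first that $\varrho_\tau(x)\ge4A\rho$. Then $f^\tau$ maps $D(x,2A\rho)$ injectively into $D(y,8A\rho|Df^\tau(x)|)$. The map $f$ cannot be finite and injective on the latter disk, since $\varrho_{\tau+1}(x)\le A\rho$. By \eqref{EqInj}, $\tau$ is a landing time at a point of $\Sigma$.

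Now let $\varrho_\tau(x)<4A\rho$. Then $\tau\ge1$ and $\beta_\tau\le16A\rho|Df^\tau(x)|$. Since $\beta_0=\infty$, some pair of consecutive terms satisfies 1). Take the last such pair. It is followed by at most $L$ further terms, so
\[\beta\le(1+1/L)^L\beta_\tau\le48A\rho\,|Df^\tau(x)|.\]

Let $i,v,\zeta$ be as in 2), and set $u=i-t$. Then $u\le t$. Hence $g_u=f^{t-u}\circ g_t$ is univalent on $D(y,(1+1/L)\beta)$, and $g_u(\zeta)=f^t(v)$. Also $g_u(y)=x_b$ and $|g_u'(y)|=|Df^b(x)|/|Df^\tau(x)|$. By the Koebe Theorem,
\[|f^t(v)-x_b|\le2\beta(2L+2)^2|g_u'(y)|\le96A(2L+2)^2\rho\,|Df^b(x)|,\]
which gives 2).

For 3), let $i\in[t,t')$ be the largest index with $\beta_i>\beta$. Lemma \ref{LmSing} gives $\zeta$ with $|\zeta-y|\le\beta$ and $v=g_i(\zeta)\in S$. Then $g_t(\zeta)=f^{i-t}(v)$.
\end{proof}

The point of the proposition is that $i$ takes exponentially many values, while $t$ takes at most $L+1$.

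\section{Computing long iterations.}
In this section we prove Theorem \ref{ThFast}. Choose the least $L\ge2$ such that the given number of iterates is at most $2^L$. Set
\[\Delta=\Delta_0L,\qquad m_j=m+(L-j)\Delta\quad(0\le j\le L),\]
where $\Delta_0$ is a large constant. The other constants of this section do not depend on $\Delta_0$.

By induction on $j$ we construct a procedure $\Iter_j(w,s)$. It accepts $s\le2^j$, and has the properties listed in Theorem \ref{ThFast} with $m_j$ in place of $m$. For $s=0$ it returns $r=\infty$. The procedure $\Iter_j$ consults tables $\ct_0,\dots,\ct_{j-1}$, and is then used to compute $\ct_j$.

All numbers are computed with rigorous error bounds. A subroutine fails if it exceeds its allotted time, or if a number or its error exceeds the allotted size. Every comparison made below has room to spare, so it can be made approximately. We describe the procedures as if the arithmetic were exact, and account for rounding in \S\ref{SecProofFast}.

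\subsection{The tables.}
The table $\ct_j$ contains a set $\ca_j\supset\Sigma$ of $O(L)$ points, called \emph{anchors}. A \emph{cell} is a disk $D(x,\rho)$ such that $\rho$ is a power of two and
\[2^{-m_j}\le\rho\le2^{m_j},\qquad x\in\tfrac{\rho}{16}\mz[i],\qquad\dist(x,\ca_j)\le64H\rho.\]
There are $O(m_jL^5)$ cells. Some cells have an \emph{entry}. It consists of an integer $0\le b\le2^j$ with $\varrho_b(x)\ge\rho$, and of a polynomial which approximates $f^b$ on $D(x,\rho/4)$. We require that one of the following holds:
\begin{itemize}
\item the entry is \emph{full}, that is, $b=2^j$;
\item $\dist(x_b,\ca_j)\le H\rho|Df^b(x)|$.
\end{itemize}

Set $m_j'=m_j-\Delta/2$. A cell is \emph{needed} if there is a point $y$ with $|y-x|\le\rho/8$ such that
\[|y_k|\le2^{m'_j}\ \text{ for }k<2^j,\qquad\rho|Df^k(y)|\ge2^{-m'_j}\ \text{ for }k\le2^j.\]
The table is \emph{complete} if every needed cell has an entry, and this entry is full whenever $\varrho_{2^j}(x)\ge A\rho$. The algorithm does not have to recognize the needed cells.

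\subsection{From the tables to the iterates.}
\begin{Lm}\label{LmUse}
Given complete tables $\ct_0,\dots,\ct_{j-1}$, one can implement $\Iter_j$ in polynomial time.
\end{Lm}
\begin{proof}
\emph{Step 1: following the orbit.} Let $\tilde m=m_j+C$, where $C$ is the constant of Lemma \ref{LmReg}. Suppose that $(w,s)$ is $\tilde m$-regular, with $1\le s\le2^j$, and set
\[r_k=\varrho_s(w)|Df^k(w)|\ge2^{-\tilde m}.\]
Fix a power of two $R=O(2^{\tilde m})$ such that $4\dist(z,\Sigma)\le R$ whenever $|z|\le2^{\tilde m}$. By \eqref{EqRadii}, $r_k\le R$ for $k<s$.

Suppose that we have reached the point $y=w_k$. If $s-k=1$, we apply $f$. If $s-k\ge2$, we choose $l$ with $2^{l+1}\le s-k<2^{l+2}$; note that $l\le j-1$. We then run the following subprogram.

\medskip\noindent
{\bf Subprogram:}\\
$\rho:=R$, $\;k_0:=k$\\
{\bf while} $k-k_0<2^l$ {\bf do}\\
\hspace*{1em}(1) let $x$ be the point of $\frac\rho{16}\mz[i]$ nearest to $y$;\\
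\hspace*{1em}(2) read the entry of $D(x,\rho)$ in $\ct_l$, and let $b$ be its time (fail if there is no entry);\\
\hspace*{1em}(3) choose a power of two $\rho'$ between $\rho|Df^b(y)|/8$ and $\rho|Df^b(y)|/2$;\\
\hspace*{1em}(4) $\rho:=\min\{\rho',R\}$, $\;y:=f^b(y)$, $\;k:=k+b$\\
{\bf end while}
\medskip

We claim that at the start of each pass
\begin{equation}\label{EqInv}
\dist(y,\ca_l)\le32H\rho\qquad\text{and}\qquad\rho\ge\frac{r_k}{64A}.
\end{equation}
Both inequalities hold when $\rho=R$. Assume that they hold at the start of a pass. We have $k+2^l\le s$, and $m'_l\ge m_j+\Delta/2$. So for large $\Delta_0$ the disk $D(x,\rho)$ is a needed cell of $\ct_l$, and it has an entry.

If $\rho\le r_k/(8A)$, then $\varrho_{2^l}(x)\ge r_k/4-\rho\ge A\rho$. In this case the entry is full and the loop ends. Hence, if the loop continues, then $\rho>r_k/(8A)$, and therefore $\rho'\ge r_{k+b}/(64A)$. Moreover, the entry is not full, so the Koebe Theorem gives
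\[\dist(f^b(y),\ca_l)\le(H+1)\rho|Df^b(x)|\le4H\rho|Df^b(y)|\le32H\rho'.\]
This proves \eqref{EqInv}.

The ratio $\rho/r_k$ is at most $R2^{\tilde m}$ at the beginning, and it decreases at least by half in each pass. By \eqref{EqInv} there are $O(\tilde m)$ passes. The subprogram advances $k$ by at least $2^l$ and by less than $2^{l+1}$. Thus it does not overshoot, and it covers at least a quarter of the remaining time. We reach $k=s$ after $O(L)$ calls.

\emph{Step 2: a first certified radius.} We have represented $f^s$ near $w$ as a composition $F_q\circ\dots\circ F_1$ with $q\le q_0=O(m_0L)$. This gives $f^s(w)$ and $Df^s(w)$. Set $\Phi_i=F_{i-1}\circ\dots\circ F_1$. Each $F_i$ is known to be univalent on a disk of some radius $\rho_i$ centered at $\Phi_i(w)$. For a table entry we take half the radius of the cell, and for a direct application of $f$ we use \eqref{EqInj}. Let
\[r_*=\frac1{100q}\min_i\frac{\rho_i}{|D\Phi_i(w)|}.\]
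By induction and the Koebe Theorem, $\Phi_i$ maps $D(w,r_*)$ injectively into the disk of radius $(1+1/q)^{i-1}r_*|D\Phi_i(w)|<\rho_i$ about $\Phi_i(w)$. Hence $r_*\le\varrho_s(w)$. This holds whenever the computation does not fail, whether or not $(w,s)$ is regular. In the $\tilde m$-regular case, \eqref{EqInv} and \eqref{EqRadii} give $r_*\ge c_1\varrho_s(w)/q_0$ for a constant $c_1>0$.

\emph{Step 3: removing the factor $q_0$.} This factor must not accumulate from one level to the next. For each power of two $r\in[2^{-m_j}/A,R]$, take a square grid with spacing $h\asymp c_1r/q_0$, $h\le c_1r/(100q_0)$. Run Steps 1 and 2 at all grid points $w'\in D(w,r+h)$. Accept $r$ if at each of them
\[r_*\ge100h\qquad\text{and}\qquad|Df^s(w')/Df^s(w)-1|\le1/4.\]
In that case $f,\dots,f^s$ are finite on $D(w,r)$, and $|Df^s/Df^s(w)-1|\le1/2$ there. So $r\le\varrho_s(w)$. Conversely, let $(w,s)$ be $m_j$-regular and $r\le\varrho_s(w)/100$. Then all $(w',s)$ are $\tilde m$-regular by Lemma \ref{LmReg}, and $r$ is accepted by Step 2 and the Koebe Theorem. We output the largest accepted $r$.
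\end{proof}

\subsection{Finding a landing time.}\label{SecSearch}
To use Proposition \ref{PropLand} we must find the index $i$ exactly. A plain bisection on the radii $\beta_i(y)$ does not do this, since they may decrease in exponentially small steps. We will move the base point during the bisection.

A segment $(u,s)$ represents the inverse branch $g_s$ at $y=f^s(u)$. If the segment is $(m_j-C)$-regular and $s\le2^j$, then $\Iter_j$ lets us perform three operations.
\begin{itemize}
\item \emph{Estimate.} Compute $e$ with $e\le\beta_s(y)\le A_1e$, where $A_1=20A$. This follows from \eqref{EqRadii}.
\item \emph{Move.} Given $y'$ with $|y'-y|\le e/100$, replace $u$ with $g_s(y')$. This point is the fixed point of the contraction $u'\mapsto u'-(f^s(u')-y')/Df^s(u)$.
\item \emph{Shorten.} Replace $(u,s)$ with $(f^{s-s'}(u),s')$, where $s'<s$.
\end{itemize}
By Lemma \ref{LmReg}, each operation increases the regularity exponent by at most a constant.

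We also need a way to get close to a singularity of $g_s$. Let $e$ be the estimate at $y$, and let $0<\lambda\le e$. An \emph{approach to within $\lambda$} is the following search. Take $O(e/\lambda)$ equally spaced rays from $y$, so that every point of $\overline{D(y,A_1e)}$ is within $\lambda/4$ of one of them. Along each ray continue $g_s$ by moves of length $\lambda/100$, for a total length of at most $A_1e$. Stop at the first point where the estimate is less than $\lambda$.

Every stopping point $y'$ satisfies
\begin{equation}\label{EqApproach}
|y'-y|\le A_1\beta_s(y),\qquad\beta_s(y')\le A_1\lambda.
\end{equation}
At least one stopping point lies in $D(y,\beta_s(y))$. Indeed, the boundary of this disk contains a point $\zeta$ across which the branch does not extend. Inside the disk we have $\beta_s(y')\le|y'-\zeta|$. So the walk along the ray closest to $\zeta$ stops before it leaves the disk.

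Set $\Lambda=64A_1^4$.

\begin{Lm}\label{LmZoom}
Let $t<t'\le2^j$. Suppose that we are given a branch $g_{t'}$ at a point $y^0$, and that $b_0=\beta_{t'}(y^0)$ satisfies $\beta_t(y^0)\ge\Lambda b_0$. Using $O(L)$ of the above operations, one can find $i\in[t,t')$ for which there exist $v\in S$ and $\zeta$ with
\[|\zeta-y^0|\le\Lambda b_0/2,\qquad g_t(\zeta)=f^{i-t}(v).\]
If the given segment is $m'$-regular, then all segments which occur, as well as $(v,i)$, are $(m'+CL)$-regular.
\end{Lm}
\begin{proof}
We maintain times $s_-<s_+$, a point $y$ and a branch $g_{s_+}$ at $y$, such that
\[\beta_{s_-}(y)\ge\Lambda b,\qquad\text{where }b=\beta_{s_+}(y).\]
Initially $s_-=t$, $s_+=t'$ and $y=y^0$. While $s_+-s_->1$ we perform the following round.

Let $s$ be the integer part of $(s_-+s_+)/2$. Compute the estimates $e_s$ and $e_+$ of $\beta_s(y)$ and $b$. If $e_s\ge8A_1^2e_+$, replace $s_-$ with $s$. Otherwise replace $s_+$ with $s$. In both cases the new value $b'=\beta_{s_+}(y)$ satisfies
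\[b'\le8A_1^3b,\qquad\beta_{s_-}(y)\ge8A_1b'.\]
Now let $e'$ be the estimate of $b'$. Perform an approach to within $e'/\Lambda$ for $g_{s_+}$, and replace $y$ with any stopping point $y'$. By \eqref{EqApproach},
\[|y'-y|\le A_1b'\le\Lambda b/8,\qquad\beta_{s_+}(y')\le A_1b'/\Lambda\le b/8.\]
The walk stays in the disk where $g_{s_-}$ is defined, so $\beta_{s_-}(y')\ge7A_1b'\ge\Lambda\beta_{s_+}(y')$. Thus the invariant is restored.

There are at most $L$ rounds, each with a bounded number of operations. The total length travelled is at most $\Lambda b_0/7$. At the end $s_+=s_-+1$, and we set $i=s_-$. Lemma \ref{LmSing} gives $\zeta$ with $|\zeta-y|\le b\le b_0$ and $v=g_i(\zeta)\in S$. The whole path, together with the segment from $y$ to $\zeta$, lies in $D(y^0,\Lambda b_0/2)$, where $g_t$ is single-valued. Hence $g_t(\zeta)=f^{i-t}(g_i(\zeta))=f^{i-t}(v)$. The last assertion follows from Lemma \ref{LmReg}, since $|\zeta-y|\le\beta_i(y)/2$.
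\end{proof}

\subsection{From the iterates to the next table.}
\begin{Lm}\label{LmBuild}
Given $\Iter_j$, one can compute a complete table $\ct_j$ in polynomial time.
\end{Lm}
\begin{proof}
Let $\ca_j$ consist of $\Sigma$, of $S$, and of those points $f^t(v)$, with $v\in S$ and $t=1,2,4,\dots,2^j$, for which $\Iter_j(v,t)$ does not fail.

Consider a cell $D(x,\rho)$. Call $s$ \emph{good} if $\Iter_j(x,s)$ returns a radius $r\ge\rho$. Thus $0$ is good, and $\varrho_s(x)\ge\rho$ for each good $s$. If $2^j$ is good, we set $b=2^j$. Otherwise we find by bisection a good $\tau<2^j$ such that $\tau+1$ is not good. We then form a list of candidates for $b$.
\begin{itemize}
\item The first candidate is $\tau$.
\item For each pair of consecutive terms $t<t'$ of $0,1,2,4,\dots,\tau$, take the branch $g_{t'}$ of the segment $(x,\tau)$ at $y=x_\tau$. Let $e$ be the estimate of its radius. Perform an approach to within $e/(\Lambda A_1L)$. From each stopping point run the procedure of Lemma \ref{LmZoom}. If it returns $i$, add $\tau-(i-t)$ to the list.
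\end{itemize}
For each candidate $b$ we compute $x_b$ and $Df^b(x)$. We keep a candidate for which $\dist(x_b,\ca_j)\le H\rho|Df^b(x)|$ can be verified, if there is one. Since $b\le\tau$, we have $\varrho_b(x)\ge\rho$.

Once $b$ is chosen, we evaluate $f^b$ at $N$ equally spaced points of the circle $|z-x|=\rho/2$ and store the interpolating polynomial. As $f^b$ is univalent on the cell, the error on $D(x,\rho/4)$ is at most $C\rho|Df^b(x)|\,(3/4)^N$. If one of these evaluations fails, nothing is stored. Thus all stored entries are valid.

It remains to prove completeness. Let the cell be needed. If $\varrho_s(x)\ge\rho$ for some $s\le2^j$, then $(x,s)$ is $(m_j'+C)$-regular, by Lemma \ref{LmReg} applied to the point $y$ in the definition of a needed cell. In particular, $s$ is good whenever $\varrho_s(x)\ge A\rho$. So the entry is full if $\varrho_{2^j}(x)\ge A\rho$. If $2^j$ is not good, then $\varrho_{\tau+1}(x)<A\rho$, and Proposition \ref{PropLand} applies. Either $\tau$ is a landing time at a point of $\Sigma$, or we obtain $t$, $t'$ and $\beta$.

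In the latter case one of the stopping points $y^0$ of the corresponding approach lies in $D(x_\tau,\beta)$. It is reached in $O(L)$ moves, and
\[\Lambda\beta_{t'}(y^0)\le\beta/L\le\beta_t(y^0).\]
So Lemma \ref{LmZoom} applies, and it returns an index $i$ satisfying \eqref{EqPartner}. Every segment met on the way is $(m_j'+CL)$-regular. For large $\Delta_0$ we have $m_j'+CL\le m_j-C$, so no call to $\Iter_j$ fails. The same bound applies to $(v,t)$, which is a subsegment of $(v,i)$. Hence $f^t(v)\in\ca_j$, and $\tau-(i-t)$ is a landing time at this anchor. Finally, the evaluations needed for the interpolation succeed by Lemma \ref{LmReg}.
\end{proof}

\subsection{Proof of Theorem \ref{ThFast}.}\label{SecProofFast}
The procedure $\Iter_0$ uses no tables. Applying Lemmas \ref{LmBuild} and \ref{LmUse} alternately, we obtain $\Iter_L$, which is the required algorithm. Each table is computed once, by polynomially many calls to $\Iter_j$. A call to $\Iter_j$ only reads tables which are already stored. Thus the costs of the levels add up.

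We now account for rounding. The points of $\Sigma$ and $S$ are obtained from the roots of fixed polynomials, so they are computable from the oracle in polynomial time. Along a regular segment, all radii and all derivatives which we use lie between $2^{-O(m_0)}$ and $2^{O(m_0)}$ in absolute value. One evaluation composes at most $q_0$ stored polynomials, and therefore loses $O(q_0m_0)$ binary digits. Interpolation and differentiation lose $O(m_0+\log N)$ digits. The searches of \S\ref{SecSearch} produce only integers, and in them a rounding error merely displaces the base point by a negligible fraction of the current radius.

So the loss at each level is bounded by a polynomial in $m_0$, $L$ and the logarithm of the working precision. It suffices to increase the precision by this amount when passing from level $j$ to level $j-1$. Then all precisions, and the degrees $N$, are polynomial in $m$, $L$ and $\Pi$. \qed

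\section{The algorithm.}\label{SecAlg}
We return to the sets $B\ni\infty$ and $K$. Take a compact neighborhood of the chosen cycles which lies in $B$ and is mapped into its own interior, and pull it back by a high iterate of $f$. In this way we obtain open sets $T'\Subset T\Subset B$ such that
\[f(\overline T)\subset T',\]
and $T'$ contains $\infty$ and all critical points which lie in $B$. The orbit of each singular value then lies in $K$ or in $f(\overline T)$. A fixed dyadic set between $T'$ and $T$ provides a \emph{test}, which answers ``yes'' on $T'$ and ``no'' outside $T$. Set
\[Z=f^{-2}(\overline T)\setminus T'.\]
This is a compact subset of $B\cap\mc$. It is disjoint from $f(\overline T)$ and contains no periodic points.

\begin{Lm}\label{LmDist}
If $z_s\in Z$, then for $0\le i\le s$
\[c\le d_K(z_i)\,|Df^{s-i}(z_i)|\le C,\qquad\varrho_s(z)\,|Df^i(z)|\ge c\,d_K(z_i).\]
Moreover, $\sum_{i=0}^sd_K(z_i)^2\le C$.
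\end{Lm}
\begin{proof}
The points $z_i$ lie outside $T'$, so they are bounded. There is a radius, independent of $z_s\in Z$, such that the disk $W$ of this radius about $z_s$ is disjoint from $K\cup f(\overline T)$, and $f^p(W)\cap W=\varnothing$ for all $p\ge1$. Indeed, $f^p(W)\subset f(\overline T)$ for $p\ge4$, and for $p\le3$ we use the absence of periodic points in $Z$.

The disk $W$ misses the orbits of the singular values. So it pulls back univalently along the orbit, to pairwise disjoint domains $W_i\ni z_i$ contained in $B$. By the Koebe Theorem, $W_i$ contains the disk of radius $c/|Df^{s-i}(z_i)|$ about $z_i$. This gives $d_K(z_i)|Df^{s-i}(z_i)|\ge c$ and $\varrho_s(z)\ge c/|Df^s(z)|$.

On the other hand, $f^{s-i}$ maps $D(z_i,d_K(z_i))$ into the complement of three fixed points of $K$. The Schwarz--Pick Theorem gives $d_K(z_i)|Df^{s-i}(z_i)|\le C$. The estimate for $\varrho_s(z)|Df^i(z)|$ follows. Finally, the disks $D(z_i,c\,d_K(z_i))\subset W_i$ are disjoint, and we compare areas.
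\end{proof}

\begin{proof}[Proof of Theorem \ref{ThRound}]
If the test answers ``yes'' at $z$, then $d_K(z)\ge c$, and we output $D=1$. Otherwise, let $C_1$ be a large integer constant. Say that $s\ge1$ is \emph{early} if the algorithm of Theorem \ref{ThFast}, run on $(z,s)$ with the parameter $m+C_1$, does not fail and the test answers ``no'' at $z_s$. We regard $0$ as early. Then proceed as follows.

\medskip\noindent
(1) If $C_14^m$ is early, go to (4).\\
(2) By bisection find an early $s<C_14^m$ such that $s+1$ is not early.\\
(3) Compute $z_{s+2}$ from $z_s$ directly. If the test answers ``yes'' at $z_{s+2}$, output an approximation of $D=1/|Df^s(z)|$ and stop.\\
(4) Assert that $d_K(z_k)<2^{-m}$ for some $k$.
\medskip

The running time is polynomial. If we stop at (3), then $z_s\notin T'$ and $z_{s+2}\in T$. So $z_s\in Z$, and the output is correct by Lemma \ref{LmDist}.

Suppose now that $d_K(z_k)\ge2^{-m}$ for all $k$. We show that (4) is not reached. Let $N$ be the first time when $z_N\in T$. If $N\ge1$, then $z_{N-1}\in Z$. By Lemma \ref{LmDist}, $N<C4^m$, and all segments $(z,s)$ with $s<N$ are $(m+C)$-regular. Hence all $s<N$ are early. No $s>N$ is early, since then $z_s\in T'$. So step (2) finds $s=N-1$ or $s=N$. In both cases $z_{s+2}\in T'$, and we stop at (3).
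\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $C$ be the constant of Theorem \ref{ThRound}. Set $\varepsilon=2^{-n-2}$ and $h=2^{-n-k_0}$, where the constant $k_0$ is chosen so that $(C^2+1)h<\varepsilon$. Given the center $z$ of a pixel, run the algorithm of Theorem \ref{ThRound} with $m=M(n+k_0)$ at all points $z'\in h\mz[i]$ with $|z'-z|\le\varepsilon+h$. The number of these points is bounded. Output $1$ if at some $z'$ the algorithm makes assertion 2) or returns $D\le Ch$. Otherwise output $0$.

If $\dist(z,K)\le\varepsilon$, then $d_K(z')\le h$ for some $z'$, and the output is $1$. Conversely, by the definition of $\mu$, assertion 2) implies that $d_K(z')<h$. The inequality $D\le Ch$ implies that $d_K(z')\le C^2h$. So if the output is $1$, then $\dist(z,K)<2\varepsilon$.
\end{proof}

\section{Estimates of the modulus.}

\subsection{Contraction away from the critical points.}
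Levin, Przytycki and Shen \cite{LPS} obtained subexponential bounds on the contraction along orbits of unicritical polynomials without attracting cycles. We need a quasi-polynomial bound. As in their work, the reason behind it is that strong contraction would create an attracting cycle.

\begin{Prop}\label{PropContr}
Let $z\in B$, $k\ge1$ and $z_k\notin T$. Suppose that $z_0,\dots,z_{k-1}$ are at distance at least $\delta\in(0,1]$ from the critical points in $K$. Then
\[\log\frac1{|Df^k(z)|}\le C\log(2k)\,\log\frac{2k}{\delta}.\]
\end{Prop}
\begin{proof}
Set $Q=2k/\delta$. We write $X\lesssim Y$ if $X\le Q^CY$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Let $g_s$ and $\beta_s$ refer to the segment $(z,k)$, and let $y=z_k$. The points $z_j$ with $j<k$ are bounded, and they are at distance at least $c\delta$ from $\Sigma$. By \eqref{EqInj} and the Koebe Theorem, the branch of $f^{-1}$ taking $z_{j+1}$ to $z_j$ is defined on a disk of radius $\gtrsim1$. In particular, $\beta_1\gtrsim1$. Also, by \eqref{EqRadii},
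\begin{equation}\label{EqUp}
\beta_s|g_s'(y)|\le C\qquad\text{for }1\le s\le k.
\end{equation}
Hence $|Df^k(z)|\ge c\beta_k$, and it suffices to bound $\beta_k$ from below.

Call $s\in[1,k)$ a \emph{drop} if $\beta_s\ge(1+1/k)\beta_{s+1}$. Let $s$ be a drop, and let $\Omega_s$ be the closed disk of radius $\beta_{s+1}$ about $y$. By Lemma \ref{LmSing}, there is $\zeta_s\in\Omega_s$ with $v_s=g_s(\zeta_s)\in S$. On $\Omega_s$ the branches $g_i$ with $i\le s$ have distortion $\lesssim1$. The set $g_s(\Omega_s)$ must reach the boundary of the disk on which the next branch of $f^{-1}$ is defined. So $\beta_{s+1}|g_s'(y)|\gtrsim1$. Together with \eqref{EqUp} this gives
\begin{equation}\label{EqDrop}
\beta_{s+1}\approx\beta_s,\qquad|g_s'|\approx1/\beta_s\ \text{ on }\Omega_s.
\end{equation}
All indices which are not drops decrease $\beta_s$ by a total factor of at most $3$.

Let $\eta=Q^{-C_2}$, where $C_2$ is a large constant. The implied constants below do not depend on $C_2$. Suppose that $\beta_k<Q^{-C_3\log(2k)}$, with $C_3$ large compared with $C_2$. By \eqref{EqDrop}, there are more than $|S|\log_2(2k)$ drops whose radii $\beta_s$ differ pairwise by a factor of at least $1/\eta$. Among them we find two drops $s<s'<2s$ such that
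\[v_s=v_{s'}=v,\qquad\beta_{s'}\le\eta\beta_s.\]
Set $u=s'-s$ and $x=z_{k-s}=g_s(y)$. Note that $u\le s$ and $\Omega_{s'}\subset\Omega_s$.

Since $f^u\circ g_{s'}=g_s$, we get from \eqref{EqDrop}
\[|Df^u(v)|=\frac{|g_s'(\zeta_{s'})|}{|g'_{s'}(\zeta_{s'})|}\lesssim\eta,\qquad|f^u(v)-x|=|g_s(\zeta_{s'})-g_s(y)|\lesssim\eta.\]
Next, $Df^u\circ g_s=g'_{s-u}/g_s'$ is constant on $\Omega_s$ up to a factor $\lesssim1$. As $v\in g_s(\Omega_s)$, it follows that $|Df^u|\lesssim\eta$ on $g_s(\Omega_s)$. This set contains a disk about $x$ of radius $\gtrsim1$. It also contains a path from $x$ to $v$ of length $\lesssim1$. Hence $|f^u(x)-x|\lesssim\eta$.

For large $C_2$ we conclude that $f^u$ is a contraction of a small disk about $x$. So $x$ is attracted to a periodic point at distance $\lesssim\eta$ from it. Since $x\in B$, this point belongs to one of the chosen cycles. Then $x\in T$ if $C_2$ is large, which contradicts $z_k\notin T$.
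\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMod}]
Changing the trapping neighborhood changes $\nu$ by a bounded amount, so we may use $T$. The inequality $\kappa\le\mu$ is obvious, and $\nu\le C4^\mu$ follows from Lemma \ref{LmDist}.

Let $d_K(z)\ge2^{-n}$. If $z_k\in T$, then $d_K(z_k)\ge c$. Otherwise $k\le\nu(n)$. In this case we apply Lemma \ref{LmDist} to the last point of the orbit outside $T$, and obtain $d_K(z_k)\ge c\,d_K(z)|Df^k(z)|$. It remains to use Proposition \ref{PropContr} with $\delta=2^{-\kappa(n)}$.
\end{proof}

\subsection{Proof of Corollary \ref{CoClasses}.}
We choose all attracting cycles of $f$. In cases b) and c) we will see that there are no Herman rings. So in all cases $K=J$, by Sullivan's theorem and the classification of Fatou components. If there are no attracting cycles, then $J=\hat\mc$ and there is nothing to prove. In this subsection distances are spherical; this changes $n$, $\mu$ and $\kappa$ by bounded amounts.

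In case a), suppose that $\dist(z_k,J)<\delta$. Then $z$ lies in a component of $f^{-k}(D(y,\delta))$ with $y\in J$, and this component meets $J$. Hence $\mu(n)=O(n^{1/a})$, and the Main Theorem applies.

For b) and c) we use two known properties. For a critical point $\omega\in J$, let $\tB(\omega,\delta)$ be the component of $f^{-1}(D(f(\omega),\delta))$ which contains $\omega$. Let $\tB(\delta)$ be the union of these sets. A \emph{pull-back} of a set is a component of its preimage under an iterate of $f$. Under either hypothesis the following holds.
\begin{itemize}
\item[(BC)] For all small $\delta$, every pull-back of $\tB(\omega,4\delta)$ which comes within $\delta$ of a critical value has diameter less than $\delta$.
\item[(PS)] There is $\rho_0>0$ such that, for all $y\in J$ and $k\ge1$, every component of $f^{-k}(D(y,\rho_0))$ has diameter at most $C/k$.
\end{itemize}
Property (BC), backward contraction, is due to Rivera-Letelier \cite{Riv} in case b) and to Li and Shen \cite{LS} in case c). Property (PS), polynomial shrinking, is due to Rivera-Letelier and Shen. See \cite[\S2.1 and Theorem A]{RS} for both statements.

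Property (PS) rules out Herman rings. It also shows that $\dist(z,J)\le C/k$ whenever $\dist(z_k,J)<\rho_0$. Hence $\nu(n)=O(2^n)$.

It remains to bound $\kappa$. Fix a small $\delta_0$ such that $\tB(4\delta_0)$ is disjoint from $T$, and set $\delta_i=4^{-i}\delta_0$. Suppose that the orbit of $z$ meets $\tB(\delta_l)$. For $i\le l$ let $k_i$ be the time of its first entry into $\tB(\delta_i)$, say into $\tB(\omega_i,\delta_i)$. Let $V_i\supset V_i'\ni z$ be the pull-backs of $\tB(\omega_i,4\delta_i)$ and $\tB(\omega_i,2\delta_i)$ under $f^{k_i}$.

The map $f^{k_i}$ is univalent on $V_i$. Otherwise $f^j(V_i)$ contains a critical point $\omega$ for some $j<k_i$, and $\omega\in J$. By (BC), $f^{j+1}(V_i)$ has diameter less than $\delta_i$. Then $z_j\in\tB(\omega,\delta_i)$, contrary to the choice of $k_i$. Thus $V_i\setminus\overline{V_i'}$ is an annulus of modulus at least $c$.

Next, $V_{i+1}\subset V_i'$. This is clear if $k_{i+1}=k_i$. Otherwise $f^{k_i+1}(V_{i+1})$ is a pull-back of $\tB(\omega_{i+1},\delta_i)$ which comes within $\delta_i$ of $f(\omega_i)$. By (BC) it lies in $D(f(\omega_i),2\delta_i)$, and the inclusion follows.

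So $V_l$ is separated from $T$ by $l$ disjoint nested annuli of modulus at least $c$. Therefore $\diam V_l\le Ce^{-cl}$. Since $V_l$ meets $J$, we get $\dist(z,J)\le Ce^{-cl}$, and so $\kappa(n)=O(n)$. By Theorem \ref{ThMod}, $\mu(n)=O(n^2)$, and the Main Theorem applies. \qed

\section{Remarks and open questions.}
Some hypothesis on $\mu$ is necessary. For the Cremer polynomials of \cite{DY19} one has $K=J$, and the complexity of this set can be arbitrarily high. By the Main Theorem, their moduli can grow arbitrarily fast. Theorem \ref{ThRound} applies to these maps all the same. In the presence of Siegel disks the Julia set may be non-computable \cite{BY}, which is why the general statements are made for $K$. We have not tried to reduce the degree of the polynomial in Theorem \ref{ThFast}, and the algorithm is not practical as it stands.

Dudko \cite{Du} conjectured that almost every rational map of a given degree has a poly-time Julia set. We do not prove this conjecture. For maps whose Fatou set consists of attracting basins, our results reduce it to a statement in which no algorithms appear.

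\medskip\noindent
{\bf Conjecture.} {\sl For almost every rational map of degree $d$ with an attracting cycle, $\log\nu(n)$ and $\kappa(n)$ grow at most polynomially.}
\medskip

It may be that only the first of these two conditions matters.

\medskip\noindent
{\bf Question.} {\sl Is $\kappa(n)$ bounded by a polynomial in $n$ and $\log\nu(n)$ for every rational map?}
\medskip

A positive answer would show that $K$ is poly-time whenever the time of capture is at most exponential in a power of $n$.

\end{document}
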